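\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}

\title{Elliptic curves on surfaces in abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth ample divisor $X$ in a complex abelian threefold contains at most $\frac72K_X^2$ elliptic curves, with equality only for the theta divisor of the Klein quartic, and that the maximum for a given value of $K_X^2$ is $K_X^2+O(1)$. The canonical degrees of these curves add up to at most $9K_X^2$, and the sum $7K_X^2$ occurs for every value of $K_X^2$.
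\end{abstract}

\maketitle

\section{Introduction}

The lines on a smooth surface of degree $d\geq 3$ in complex $\PP^3$ are finite in number, and it is a classical problem to find out how many there can be. For quartics the answer is 64, by work of Segre~\cite{segre} and of Rams and Sch\"utt~\cite{64lines}. In general the maximum lies between $3d^2$ and $11d^2$, see Bauer and Rams~\cite{bauer-rams}, and its asymptotic behavior is unknown.

If $\PP^3$ is replaced by an abelian threefold $A$, the role of the lines is taken over by the translates of one-dimensional abelian subvarieties. These are the only curves of geometric genus at most 1 in $A$. A smooth ample divisor $X\subset A$ is a minimal surface of general type, and it contains finitely many of them by a theorem of Kawamata~\cite{kawamata}. Their union is the exceptional set of $X$ in the sense of Lang.

The standard effective results do not determine how large this set can be. Lu and Miyaoka~\cite{lu-miyaoka} bound the canonical degree of each smooth elliptic curve separately. The logarithmic Miyaoka--Yau inequality~\cite{miyaoka84} bounds the sum of the canonical degrees of \emph{pairwise disjoint} elliptic curves by $3c_2(X)-K_X^2$. Bogomolov's finiteness theorem~\cite{bogomolov} and its effective version by Miyaoka~\cite{miyaoka08} require $K_X^2>c_2(X)$, whereas our surfaces satisfy
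\[
K_X^2=c_2(X)=X^3=6\,\chi(\OO_X).
\]
The closest sharp result that we know of concerns a different class of irregular surfaces: Roulleau~\cite{roulleau} proved that the Fano surface of a smooth cubic threefold carries at most 30 elliptic curves.

Here we treat all smooth ample divisors in complex abelian threefolds, with polarizations of arbitrary type. We write $N(X)$ for the number of elliptic curves on $X$. The first theorem gives the best bound proportional to~$K_X^2$.

\begin{theorem}\label{thm:count}
If $X$ is a smooth ample divisor in an abelian threefold $A$, then
\[
N(X)\leq \tfrac72\,K_X^2 .
\]
Equality holds if and only if $A$ is the Jacobian of the Klein quartic and $X$ is a theta divisor.
\end{theorem}

For each value of $K_X^2$ we determine the maximum up to a bounded error.

\begin{theorem}\label{thm:asymptotic}
Let $N_\chi$ be the maximum of $N(X)$ over all smooth ample divisors in abelian threefolds with $K_X^2=6\chi$. Then $N_\chi\geq 6\chi$ for $\chi\geq 3$, and $N_\chi\leq 6\chi+216$ for $\chi\geq 3240$. In particular, $N_\chi=6\chi+O(1)$.
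\end{theorem}

Both results rest on a bound for the total degree, which allows arbitrary singularities.

\begin{theorem}\label{thm:degree}
If $X$ is an integral ample divisor in an abelian threefold, then
\[
\sum_E X\cdot E\leq 9\,X^3,
\]
where $E$ runs over the elliptic curves on $X$ that are not contained in $\Sing(X)$. In particular, $\sum_E K_X\cdot E\leq 9K_X^2$ if $X$ is smooth.
\end{theorem}

We do not know the optimal constant in Theorem~\ref{thm:degree}. It is at least 7 by Example~\ref{ex:klein}.

The idea is to apply the Hodge index theorem not only to algebraic classes, but also to the restrictions of all translation-invariant $(1,1)$-forms on $A$, much as one uses the two fiber classes in the Castelnuovo--Severi inequality. This ties the intersection numbers of the curves to the angles between their tangent directions. The resulting inequality can be exploited by the linear programming method of Delsarte, Goethals and Seidel~\cite{DGS}.

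The material is arranged in five further sections.
\begin{description}
\item[Section~\ref{sec:general}] We introduce degrees and directions of elliptic curves and derive the inequality coming from the Hodge index theorem.
\item[Section~\ref{sec:degree}] Positive definite polynomials turn this inequality into Theorem~\ref{thm:degree} and into two sharp bounds for curves with special directions.
\item[Section~\ref{sec:two}] Curves of degree 2 are shown to be governed by a complex reflection group.
\item[Section~\ref{sec:count}] An analysis of the possible groups gives Theorem~\ref{thm:count}.
\item[Section~\ref{sec:family}] We construct surfaces with at least $K_X^2$ elliptic curves and prove Theorem~\ref{thm:asymptotic}.
\end{description}

\section{Ample divisors in abelian threefolds}\label{sec:general}

Let $A=V/\Lambda$ be a complex abelian threefold and let $X\subset A$ be an integral ample divisor. The class of $X$ is given by a positive definite Hermitian form $H$ on $V$ whose imaginary part is integral on $\Lambda$. We denote by $\omega$ the corresponding invariant K\"ahler form and put
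\[
\chi=\frac{X^3}{6}=\int_A\frac{\omega^3}{6}.
\]
Our reference for abelian varieties is~\cite{BL}.

Let $\pi\colon Z\to X$ be the minimal resolution of the normalization of $X$. A reader interested only in smooth divisors may take $Z=X$ throughout.

\subsection{Degrees and directions}

An elliptic curve $E\subset A$ is a translate of an abelian subvariety, so all its tangent spaces are the same line of $V$.

\begin{definition}
This line is the \emph{direction} of $E$. The \emph{degree} of $E$ is $\deg E=X\cdot E$. The \emph{total degree} of a set of curves is the sum of their degrees.
\end{definition}

\begin{definition}
For two lines $\CC v$, $\CC w$ in $V$ we set
\[
t(v,w)=\frac{|H(v,w)|^2}{H(v,v)\,H(w,w)}\in[0,1].
\]
If they are the directions of $E$ and $F$, we also write $t_{EF}$ for this number.
\end{definition}

Thus $t_{EF}=\tr(P_EP_F)$, where $P_E$ is the orthogonal projection of $V$ onto the direction of $E$.

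\begin{lemma}\label{lem:hadamard}
Let $E_1,E_2,E_3\subset A$ be elliptic curves whose directions are spanned by linearly independent unit vectors $v_1,v_2,v_3$. Then
\[
\chi\leq \det\bigl(H(v_i,v_j)\bigr)\prod_{i=1}^3\deg E_i\leq \prod_{i=1}^3\deg E_i .
\]
\end{lemma}
\begin{proof}
After translating the curves to the origin, addition defines an isogeny $f\colon E_1\times E_2\times E_3\to A$. The middle term equals $\int f^*\omega^3/6=\chi\deg f$. The second inequality is Hadamard's.
\end{proof}

Until the end of Section~\ref{sec:degree}, a curve on $X$ is understood not to lie in $\Sing(X)$, unless the contrary is stated. The strict transform on $Z$ of an elliptic curve $E\subset X$ is isomorphic to $E$, and we denote it by the same letter. Intersection numbers of two curves are computed on $Z$.

\begin{lemma}\label{lem:selfint}
An elliptic curve $E$ on $X$ satisfies $E^2\geq-\deg E$. Equality holds if $X$ is smooth.
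\end{lemma}
\begin{proof}
The dualizing sheaf of $X$ is $\OO_X(X)$. Hence $K_Z=\pi^*(X|_X)-\Delta$, where $\Delta$ is supported over $\Sing(X)$. The image of $\Delta$ on the normalization is the conductor divisor, which is effective. Since the resolution is minimal, $\Delta$ has non-positive degree on every exceptional curve. So $\Delta$ is effective by the negativity lemma. By adjunction,
\[
E^2=-K_Z\cdot E=-\deg E+\Delta\cdot E,
\]
and $E$ is not a component of $\Delta$.
\end{proof}

\subsection{Invariant forms}

A self-adjoint endomorphism $S$ of $(V,H)$ defines the Hermitian form $H(S\,\cdot\,,\cdot)$, and thereby an invariant real $(1,1)$-form $\omega_S$ on $A$. Let $\alpha_S\in H^{1,1}(Z,\RR)$ be the class of its pullback. For the identity $I$ we have $\omega_I=\omega$.

\begin{lemma}\label{lem:forms}
For self-adjoint $S,T$ and an elliptic curve $E$ on $X$,
\[
\alpha_S\cdot\alpha_T=\chi\,(\tr S\,\tr T-\tr ST),\qquad
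E\cdot\alpha_T=\deg E\,\tr(P_ET).
\]
\end{lemma}
\begin{proof}
Both sides of the first formula are symmetric bilinear forms, so we may assume $S=T$. If $s_1,s_2,s_3$ are the eigenvalues of $S$, a computation in an orthonormal eigenbasis gives
\[
\alpha_S^2=\int_A\omega\wedge\omega_S^2=2\chi\,(s_1s_2+s_1s_3+s_2s_3).
\]
The second formula holds because $\omega_T|_E=\tr(P_ET)\,\omega|_E$.
\end{proof}

\begin{proposition}\label{prop:hodge}
For any finite set of elliptic curves on $X$, the symmetric matrix
\begin{equation}\label{eq:M}
M(E,F)=\frac{\deg E\,\deg F}{2\chi}\,(1-2\,t_{EF})-E\cdot F
\end{equation}
is positive semidefinite.
\end{proposition}
\begin{proof}
Put
\[
S_E=\frac{\deg E}{2\chi}\,(I-2P_E).
\]
Since $\tr(I-2P_E)=1$, Lemma~\ref{lem:forms} yields $\alpha_{S_E}\cdot\alpha_T=E\cdot\alpha_T$ for all $T$. In other words, the class $E^\circ=E-\alpha_{S_E}$ is orthogonal to every $\alpha_T$. Consequently,
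\[
E^\circ\cdot F^\circ=E\cdot F-E\cdot\alpha_{S_F}=-M(E,F).
\]
The classes $E^\circ$ are in particular orthogonal to $\alpha_I$, and $\alpha_I^2=6\chi>0$. By the Hodge index theorem, the intersection form is negative definite on the orthogonal complement of $\alpha_I$ in $H^{1,1}(Z,\RR)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

Given a subspace $U\subset V$, we bound the total degree of the elliptic curves on $X$ whose directions lie in $U$. Table~\ref{tab:bounds} lists the outcome.

\begin{table}[ht]
\caption{Total degree of the elliptic curves with direction in $U$. A star indicates that the value is attained by a smooth divisor for every $\chi\geq3$ (see Remark~\ref{rmk:sharp}).}
\label{tab:bounds}
\centering
\begin{tabular}{cl}
\toprule
$\dim U$ & total degree\\
\midrule
$1$ & $\leq 2\chi^{\,*}$\\
$2$ & $\leq 12\chi^{\,*}$\\
$3$ & $\leq 54\chi$\\
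\bottomrule
\end{tabular}
\end{table}

\subsection{Positive definite polynomials}

\begin{definition}
A real polynomial $\varphi$ is \emph{positive definite on $U$} if the matrix $\bigl(\varphi(t(v_i,v_j))\bigr)$ is positive semidefinite for every finite list of non-zero vectors $v_i\in U$.
\end{definition}

Non-negative constants are positive definite, and so are linear combinations of positive definite polynomials with non-negative coefficients. By the addition formula for Jacobi polynomials, $P_j^{(n-2,0)}(2t-1)$ is positive definite on a Hermitian space of dimension $n\geq2$ for every $j$; see~\cite{DGS}. We need the following instances.

\begin{lemma}\label{lem:jacobi}
The polynomials
\[
R_1=2t-1,\qquad R_2=6t^2-6t+1
\]
are positive definite on every two-dimensional subspace of $V$. The polynomials
\[
Q_1=3t-1,\qquad Q_2=10t^2-8t+1,\qquad Q_3=35t^3-45t^2+15t-1
\]
are positive definite on $V$.
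\end{lemma}

\begin{proposition}\label{prop:LP}
Let $\varphi$ be a real polynomial and $c>0$ a real number such that
\begin{enumerate}
\item $\varphi\geq0$ on $[0,1]$;
\item $\varphi$ is positive definite on $U$;
\item $(2t-1)\,\varphi-c$ is positive definite on $U$.
\end{enumerate}
Then a finite set of elliptic curves on $X$ with directions in $U$ has total degree
\[
d\leq 2\chi\,\frac{\varphi(1)}{c}.
\]
The inequality is strict if the set contains two distinct curves $E$, $F$ with $E\cdot F>0$ and $\varphi(t_{EF})>0$.
\end{proposition}
\begin{proof}
We may assume $d>0$. The product of two positive semidefinite matrices has non-negative trace. Applying this to $M$ and to $\bigl(\varphi(t_{EF})\bigr)$, we obtain
\begin{equation}\label{eq:schur}
\frac1{2\chi}\sum_{E,F}\deg E\,\deg F\,(2t_{EF}-1)\,\varphi(t_{EF})
\;\leq\;-\sum_{E,F}(E\cdot F)\,\varphi(t_{EF}),
\end{equation}
where the sums run over all ordered pairs. By (3), the left-hand side is at least $cd^2/2\chi$.

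On the right-hand side, the pairs with $E\neq F$ contribute non-positively by~(1), and negatively under the last hypothesis of the statement. The pairs with $E=F$ contribute at most $\varphi(1)\,d$ by Lemma~\ref{lem:selfint}. Dividing by $d$ gives the result.
\end{proof}

\subsection{The three bounds}

\begin{corollary}\label{cor:bounds}
The elliptic curves on $X$ with direction in $U$ have total degree at most $2\chi$, $12\chi$ or $54\chi$, according as $U$ has dimension $1$, $2$ or $3$. The last bound is strict if there are distinct elliptic curves $E$, $F$ on $X$ with $E\cdot F>0$ and $t_{EF}\neq\frac1{10}$.
\end{corollary}
\begin{proof}
Degrees are positive integers, so it is enough to bound finite sets of curves. We apply Proposition~\ref{prop:LP} three times.

If $\dim U=1$, then $t$ only takes the value 1, and we choose $\varphi=1$, $c=1$.

If $\dim U=2$, we choose $\varphi=t$ and $c=\frac16$. This is admissible by Lemma~\ref{lem:jacobi}, because
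\[
t=\tfrac12+\tfrac12R_1,\qquad (2t-1)\,t=\tfrac16+\tfrac12R_1+\tfrac13R_2 .
\]

If $U=V$, we choose $\varphi=(10t-1)^2$ and $c=3$. Here $\varphi(1)=81$ and
\begin{align*}
(10t-1)^2&=11+20\,Q_1+10\,Q_2,\\
(2t-1)(10t-1)^2&=3+10\,Q_1+\tfrac{82}{7}\,Q_2+\tfrac{40}{7}\,Q_3. \qedhere
\end{align*}
\end{proof}

Since $54\chi=9X^3$, this proves Theorem~\ref{thm:degree}. The cubic $(2t-1)(10t-1)^2$ is Levenshtein's polynomial of degree 3 for systems of lines in $\CC^3$ with $t\leq\frac12$; see~\cite{levenshtein}.

\begin{remark}
The curves in $\Sing(X)$ are easily taken into account. Differentiating the local equations of $X$ along a general invariant vector field gives a non-zero section of $\OO_X(X)$. Its zero cycle has degree $X^3$ and contains every curve of $\Sing(X)$ with multiplicity at least 2. Hence all the elliptic curves on $X$, without exception, have total degree at most $\frac{19}2X^3$.
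\end{remark}

\section{Curves of degree 2}\label{sec:two}

In the remaining sections $X$ is smooth, so that $K_X^2=6\chi$ and $K_X\cdot E=\deg E=-E^2$.

\subsection{Projection along a curve}

\begin{lemma}\label{lem:translates}
Let $B\subset A$ be a one-dimensional abelian subvariety.
\begin{enumerate}
\item If $X$ contains a translate of $B$, then $\deg B\geq2$.
\item If $\deg B=2$, then $X$ contains exactly $\chi$ translates of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p\colon A\to A/B$ be the quotient map and let $L=\OO_A(X)$. The sheaf $\mathcal E=p_*L$ is locally free of rank $k=\deg B$, and its fiber at $y$ is $H^0(p^{-1}(y),L)$. The equation of $X$ is a section $s$ of $\mathcal E$, which vanishes at $y$ if and only if $p^{-1}(y)\subset X$.

At such a point, consider the derivative
\[
ds_y\colon T_y(A/B)\longrightarrow H^0(p^{-1}(y),L).
\]
Its image consists of the normal derivatives of the equation of $X$ along $p^{-1}(y)$. They have no common zero, since $X$ is smooth. As $L$ has positive degree on this curve, the image has dimension 2. This proves (1), and it shows that all zeros of $s$ are isolated and reduced.

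If $k=2$, the number of zeros is therefore $c_2(\mathcal E)$. Write $\omega=\omega_{P_B}+p^*\omega'$, where $\omega'$ is an invariant form on $A/B$. We have $\omega_{P_B}^2=0$ and $R^1p_*L=0$, so the Grothendieck--Riemann--Roch theorem gives
\[
\ch(\mathcal E)=p_*(e^\omega)=2\,e^{\omega'} .
\]
Thus $c_1(\mathcal E)=2\omega'$ and $\omega'^2=\ch_2(\mathcal E)=\int_A\omega^3/6=\chi$. It follows that $c_2(\mathcal E)=\frac12c_1(\mathcal E)^2-\ch_2(\mathcal E)=\chi$.
\end{proof}

\subsection{Roots}

\begin{definition}
A \emph{root} is the direction of an elliptic curve of degree 2 in $A$. The set of roots is denoted by $\mathcal R$.
\end{definition}

By Lemma~\ref{lem:translates}, each root is the direction of exactly $\chi$ curves on $X$, of total degree $2\chi$. Corollary~\ref{cor:bounds} has therefore the following consequence.

\begin{lemma}\label{lem:six}
The set $\mathcal R$ is finite, and a two-dimensional subspace of $V$ contains at most $6$ roots.
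\end{lemma}

\begin{lemma}\label{lem:angle}
Let $r$ be a root and $D$ the sum of the elliptic curves on $X$ with direction $r$. If $F$ is an elliptic curve on $X$ with direction $v$, then
\[
D\cdot F=\bigl(1-2\,t(r,v)\bigr)\deg F .
\]
In particular, $t(r,v)\leq\frac12$ if $v\neq r$. This applies to any two distinct roots.
\end{lemma}
\begin{proof}
We regard the matrix \eqref{eq:M} as a bilinear form. The divisor $D$ has degree $2\chi$, and $D^2=-2\chi$ because its components are disjoint. Hence
\[
M(D,D)=-\frac{(2\chi)^2}{2\chi}+2\chi=0 .
\]
An isotropic vector of a semidefinite form lies in its kernel. So $M(D,F)=0$, which is the stated formula. If $v\neq r$, then $F$ is not a component of $D$, and $D\cdot F\geq0$.
\end{proof}

\begin{lemma}\label{lem:reflection}
If $B\subset A$ is a one-dimensional abelian subvariety of degree $2$, then the reflection $I-2P_B$ preserves $\Lambda$.
\end{lemma}
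\begin{proof}
Let $e=\im H$, and choose a basis $\lambda_1,\lambda_2$ of the lattice of $B$ with $e(\lambda_1,\lambda_2)=2$. A complex subspace has the same orthogonal complement for $e$ as for $H$. Therefore
\[
2P_B(x)=e(x,\lambda_2)\,\lambda_1-e(x,\lambda_1)\,\lambda_2,
\]
and this vector belongs to $\Lambda$ whenever $x$ does.
\end{proof}

Let $W$ be the group generated by these reflections. It consists of automorphisms of the polarized variety $(A,H)$, so it is finite and permutes $\mathcal R$. For complex reflection groups we use the notation of Shephard and Todd~\cite{ST}; see also~\cite{LT}.

\begin{proposition}\label{prop:cases}
One of the following holds.
\begin{enumerate}
\item We have $|\mathcal R|\leq9$. If $|\mathcal R|=9$, then $t(r,r')=\frac14$ for some $r,r'\in\mathcal R$.
\item For a suitable orthonormal basis $e_1,e_2,e_3$ of $V$, the set $\mathcal R$ contains the $12$ lines spanned by the vectors $e_j-\zeta e_k$, where $j<k$ and $\zeta^4=1$.
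\item The group $W$ is $G_{24}$, and $\mathcal R$ consists of the root lines of its $21$ reflections.
\end{enumerate}
\end{proposition}
\begin{proof}
If $W$ acts reducibly, then $V$ is the orthogonal sum of an invariant line and an invariant plane. Each root lies in one of the two summands, so $|\mathcal R|\leq7$ by Lemma~\ref{lem:six}.

Suppose that $W$ acts irreducibly. As it is generated by reflections of order~2, it is one of the groups
\[
G(m,m,3),\quad G(m,m/2,3)\ \ (m\text{ even}),\quad G_{23},\quad G_{24},\quad G_{27},
\]
with $m\geq2$. The invariant Hermitian form is unique up to a scalar, so the standard coordinates of these groups may be taken orthonormal for $H$.

In the first two series, the reflections of order 2 have as root lines the $3m$ lines $\CC(e_j-\zeta e_k)$ with $\zeta^m=1$, which form one orbit, and, in the second series only, the three coordinate axes. The axes alone give a reducible group, so $\mathcal R$ contains the orbit of length $3m$. For $\zeta=\exp(2\pi i/m)$ we have
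\[
t(e_1-e_2,\,e_1-\zeta e_2)=\cos^2(\pi/m),
\]
whence $m\leq4$ by Lemma~\ref{lem:angle}. If $m=4$, we are in case (2). If $m\leq3$, then $|\mathcal R|\leq9$ and $t(e_1-e_2,e_1-e_3)=\frac14$, so we are in case (1).

In each of $G_{23}$, $G_{24}$ and $G_{27}$ all reflections are conjugate, so all their root lines belong to $\mathcal R$. The groups $G_{23}$ and $G_{27}$ contain a dihedral reflection subgroup of order 10. It provides two roots with $t=\cos^2(\pi/5)>\frac12$, contrary to Lemma~\ref{lem:angle}. Only $G_{24}$ is left.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

Since $\frac72K_X^2=21\chi$, we have to compare $N(X)$ with $21\chi$ in each of the cases of Proposition~\ref{prop:cases}.

\subsection{At most nine roots}

\begin{proposition}\label{prop:case1}
In case \textup{(1)}, $N(X)<21\chi$.
\end{proposition}
\begin{proof}
Let $d$ be the total degree of all elliptic curves on $X$. By Lemma~\ref{lem:translates}, exactly $|\mathcal R|\,\chi$ of them have degree 2, and the others have degree at least 3. Thus
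\[
N(X)\leq|\mathcal R|\,\chi+\frac{d-2\,|\mathcal R|\,\chi}{3}
=\frac{d+|\mathcal R|\,\chi}{3}\leq\frac{54\chi+9\chi}{3}=21\chi .
\]
Equality requires $|\mathcal R|=9$ and $d=54\chi$. But if $|\mathcal R|=9$, then Lemma~\ref{lem:angle}, applied to two roots with $t=\frac14$, produces two curves $E$, $F$ that meet and have $t_{EF}=\frac14$. Then $d<54\chi$ by Corollary~\ref{cor:bounds}.
\end{proof}

\subsection{The monomial case}

\begin{proposition}\label{prop:case2}
In case \textup{(2)}, $N(X)\leq15\chi$.
\end{proposition}
\begin{proof}
Let $v=(v_1,v_2,v_3)$ be a unit vector that is not on a coordinate axis. Permuting the coordinates, we may assume $|v_1|\geq|v_2|\geq|v_3|$, so that $v_2\neq0$. Choose a fourth root of unity $\zeta$ such that the arguments of $v_1$ and $-\bar\zeta v_2$ differ by at most $\pi/4$. Then
\[
2\,t(v,\,e_1-\zeta e_2)\geq|v_1|^2+|v_2|^2+\sqrt2\,|v_1||v_2|>|v_1|^2+|v_2|^2+|v_3|^2=1 .
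\]
By Lemma~\ref{lem:angle}, the direction of any elliptic curve on $X$ is therefore one of the 12 given roots or one of the 3 axes. Each of these 15 directions accounts for a total degree of at most $2\chi$, hence for at most $\chi$ curves.
\end{proof}

\subsection{The Klein case}

The group $G_{24}$ is isomorphic to $\{\pm1\}\times\mathrm{PSL}_2(\mathbb F_7)$ and acts irreducibly on $V$ and on $\Sym^2V$. In suitable orthonormal coordinates, its root lines are spanned by the vectors obtained from
\begin{equation}\label{eq:roots}
(2,0,0),\qquad(a,a,0),\qquad(\bar a,1,1),\qquad\text{where } a=\frac{-1+\sqrt{-7}}2,
\end{equation}
by permutations and sign changes of the coordinates. All these vectors have squared length 4. For these facts, and for those on the Klein quartic used below, we refer to Elkies~\cite{elkies}.

\begin{proposition}\label{prop:case3}
In case \textup{(3)}, $X$ is a theta divisor in the Jacobian of the Klein quartic, and $N(X)=21=21\chi$.
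\end{proposition}
\begin{proof}
Choose a unit vector $r$ in each root. By Schur's lemma, the sum of the orthogonal projections onto the 21 vectors $r$ is a scalar on $V$, and the sum of the orthogonal projections onto the vectors $r\otimes r$ is a scalar on $\Sym^2V$. Taking traces, we find that
\[
\sum_{r\in\mathcal R}t(r,v)=\frac{21}3,\qquad\sum_{r\in\mathcal R}t(r,v)^2=\frac{21}6
\]
for every $v\neq0$. Hence $\sum_r t(r,v)\bigl(1-2\,t(r,v)\bigr)=0$.

Suppose that $v$ is the direction of an elliptic curve on $X$ and is not a root. By Lemma~\ref{lem:angle} no term of the last sum is negative, so each $t(r,v)$ is $0$ or $\frac12$. The value $\frac12$ must occur 14 times. The other 7 roots lie in the plane $v^\perp$, which contradicts Lemma~\ref{lem:six}. So all elliptic curves on $X$ have degree 2, and $N(X)=21\chi$.

Next, the vectors $(2,0,0)$, $(1,1,\bar a)$, $(1,\bar a,-1)$ span roots by \eqref{eq:roots}. Their determinant is $-2(1+\bar a^2)=-2a$, whose squared modulus is 8. The corresponding unit vectors have Gram determinant $8/4^3=1/8$, and Lemma~\ref{lem:hadamard} gives $\chi\leq1$.

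Thus $X$ is the irreducible theta divisor of a principally polarized abelian threefold, which is then the Jacobian of a smooth curve $C$ of genus 3 by~\cite{oort-ueno}. By Torelli's theorem, $|\Aut C|\geq|W|/2=168$. The Klein quartic is the only curve of genus 3 with that many automorphisms.
\end{proof}

\begin{example}\label{ex:klein}
Let $C$ be the Klein quartic. As $C$ is not hyperelliptic, its theta divisor $\Theta$ is smooth and isomorphic to $\Sym^2C$, with $K_\Theta^2=6$. Each of the 21 involutions $\sigma$ of $C$ has an elliptic quotient, which embeds in $\Theta$ as
\[
E_\sigma=\{x+\sigma(x): x\in C\}.
\]
These curves are distinct. The preimage of $E_\sigma$ in $C\times C$ is the graph of $\sigma$, of self-intersection $-4$, so $E_\sigma^2=-2$. We obtain $21=\frac72K_\Theta^2$ elliptic curves, of total degree $42=7K_\Theta^2$.

The preimage $X$ of $\Theta$ under an isogeny of degree $\chi$ is a smooth ample divisor with $K_X^2=6\chi$. The components of the preimages of the $E_\sigma$ are elliptic curves of total degree $42\chi=7K_X^2$.
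\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Propositions~\ref{prop:case1}, \ref{prop:case2} and~\ref{prop:case3} give the inequality and show that equality forces $X$ to be a theta divisor of the Klein quartic. Example~\ref{ex:klein} gives the converse.
\end{proof}

\section{Surfaces with many elliptic curves}\label{sec:family}

Lemma~\ref{lem:hadamard} shows that, when $\chi$ is large, the directions of the curves of small degree lie in a plane. We first construct examples in which a plane contains six roots. They yield the lower bound of Theorem~\ref{thm:asymptotic}.

Give $\CC^2$ its standard Hermitian form $H_0$, and let
\[
\Lambda_0=\{(x,y)\in\ZZ[i]^2: x\equiv y \bmod (1+i)\},\qquad A_0=\CC^2/\Lambda_0 .
\]
Since $\Lambda_0$ has index 2 in $\ZZ[i]^2$, the form $H_0$ is a polarization of type $(1,2)$ on~$A_0$. The lattice of a one-dimensional abelian subvariety of $A_0$ is $\ZZ[i]\,r$ for a primitive vector $r\in\Lambda_0$, and its degree is $H_0(r,r)$. This number is always even. It equals 2 for the six pairwise non-proportional vectors
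\begin{equation}\label{eq:sixroots}
(1+i,0),\qquad(0,1+i),\qquad(1,\zeta)\quad(\zeta^4=1).
\end{equation}

\begin{lemma}\label{lem:pencil}
If $L_0$ is a line bundle on $A_0$ with class $H_0$, then $|L_0|$ is a pencil, and each of its members is smooth at the base points.
\end{lemma}
\begin{proof}
A line bundle of type $(1,2)$ on an abelian surface has two independent sections. Its linear system has a fixed component only if the surface contains an elliptic curve of degree 1, and otherwise it has exactly four base points; see~\cite{barth} or~\cite[\S10.1]{BL}. There are no elliptic curves of odd degree in $A_0$. Since $L_0^2=4$, any two distinct members meet transversally at the four base points.
\end{proof}

\begin{proposition}\label{prop:family}
For every $\chi\geq3$ there is a smooth ample divisor $X$ in an abelian threefold with $K_X^2=6\chi$ and $N(X)\geq6\chi$.
\end{proposition}
\begin{proof}
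If $\chi$ is even, let $w_1=w_2=0\in\CC^2$. If $\chi$ is odd, let $w_1=(1,0)$ and $w_2=\frac{1+i}2\,(1,1)$. In both cases
\[
H_0(w_j,\Lambda_0)\subset\ZZ[i],\qquad \im H_0(w_1,w_2)\equiv\frac\chi2\pmod{\ZZ}.
\]
On $V=\CC^2\oplus\CC$ we consider
\[
\Lambda=\Lambda_0+\ZZ\,(w_1,1)+\ZZ\,(w_2,i),\qquad
H\bigl((u,z),(u',z')\bigr)=H_0(u,u')+\frac\chi2\,z\bar z' .
\]
The two conditions above say that $\im H$ is integral on $\Lambda$. So $H$ is the class of an ample line bundle $L$ on $A=V/\Lambda$. The number $L^3/6$ is the covolume of $\Lambda$ with respect to $H$, which is $2\cdot\frac\chi2=\chi$.

The last coordinate defines a fibration $A\to\CC/\ZZ[i]$ whose fibers are the translates of $A_0$. For any fiber $Y$, the class of $L(-Y)$ is $H_0+(\frac\chi2-1)\,z\bar z'$, which is positive definite because $\chi\geq3$. Therefore $H^1(A,L(-Y))=0$, and the restriction map
\[
H^0(A,L)\longrightarrow H^0(Y,L|_Y)\cong\CC^2
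\]
is surjective. The sections vanishing on a given fiber thus have codimension~2, so a general member $X$ of $|L|$ contains no fiber.

By Bertini's theorem, $X$ is smooth outside the base locus of $|L|$. Let $x$ be a base point and $Y$ the fiber through it. By surjectivity, $x$ is a base point of the pencil $\bigl|L|_Y\bigr|$. The member $X\cap Y$ of this pencil is smooth at $x$ by Lemma~\ref{lem:pencil}, hence so is $X$.

Finally, the vectors \eqref{eq:sixroots} span six roots of $(A,H)$. By Lemma~\ref{lem:translates}, each of them is the direction of $\chi$ elliptic curves on $X$.
\end{proof}

\begin{remark}\label{rmk:sharp}
These $6\chi$ curves have total degree $12\chi$ and their directions lie in a plane. Those with a given direction have total degree $2\chi$. So the first two bounds of Table~\ref{tab:bounds} are attained.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
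The lower bound is Proposition~\ref{prop:family}. For the upper bound, let $X$ be a smooth ample divisor with $\chi\geq3240$. Throughout, we use Corollary~\ref{cor:bounds} and the fact that all elliptic curves on $X$ have degree at least~2.

If at most one direction occurs, then $N(X)\leq\chi$. Otherwise, let $E_1$ be an elliptic curve of least degree on $X$, and let $E_2$ have least degree among those with a different direction. Put $k=\deg E_2\geq\deg E_1$. Let $d_1\leq2\chi$ be the total degree of the curves parallel to $E_1$. There are at most $d_1/2$ of these, and all other curves have degree at least $k$.

If $k\geq11$, we obtain
\[
N(X)\leq\chi+\frac{54\chi}{11}<6\chi .
\]

Suppose now that $k\leq10$, and let $U$ be the plane spanned by the directions of $E_1$ and $E_2$. By Lemma~\ref{lem:hadamard}, a curve whose direction is not in $U$ has degree at least $\chi/k^2$. Hence there are at most $54k^2$ such curves, and
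\[
N(X)\leq\frac{d_1}2+\frac{12\chi-d_1}{k}+54k^2\leq\chi+\frac{10\chi}{k}+54k^2 .
\]
For $k=2$ the right-hand side is $6\chi+216$. For $3\leq k\leq10$ it is at most $\frac{13}3\chi+5400$, which does not exceed $6\chi$ because $\chi\geq3240$.

The numbers $N_\chi$ with $\chi<3240$ are finite by Theorem~\ref{thm:count}, so $N_\chi-6\chi$ is bounded.
\end{proof}

\end{document}
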